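# Changes of Leader in an Evolving Random Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** When edges are added at random to $n$ isolated vertices, the components compete to be the largest. We determine how often the lead changes hands in this race, which goes back to Erdős. The expected number of changes is $\frac13\ln^2n-\frac53\ln n\ln\ln n+O(\ln n)$, and the actual number, divided by $\ln^2n$, tends to $\frac13$ in probability. For $0<\beta\le\frac13$, about $(2\beta-3\beta^2)\ln^2n$ changes occur among the first $\frac12n(1-n^{-\beta})$ edges. The proofs use the generating functions of the multigraph process and their expansion by excess.

**0. Introduction.** Let the edges of the complete graph on $n$ vertices arrive one at a time, in random order. Erdős and Rényi [5] showed that the largest component grows from logarithmic to linear size as the number of edges passes $\frac12n$. Erdős later suggested viewing this evolution as a race between components (see [1, 9]).

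The rules are as follows. At the start, vertex 1 is the *leader*. The leader keeps its title when it merges with another component. It loses the title when a new edge joins two other components into one that is strictly larger; this event is a *change of leader*. Thus the leader is always a largest component, and ties go to the incumbent. Let $N_n$ be the total number of changes.

Two questions arise at once: When does the last change occur, and how many changes are there? Łuczak [9] answered the first by proving that the last change takes place within $O(n^{2/3})$ steps of $\frac12n$, in probability. Addario-Berry, Bhamidi, and Sen [1] extended his theorem to general multiplicative coalescents. For the second question, Ben-Naim and Krapivsky [3] predicted from heuristics and simulations that the mean grows like $\ln^2n$, with a self-similar dependence on time. I know of no earlier proof even of this order of magnitude.

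We shall prove that
$$\mathrm E\,N_n=\tfrac13\ln^2n-\tfrac53\ln n\ln\ln n+O(\ln n),$$
and that $N_n/\ln^2n\to\frac13$ in probability. The second term helps to explain why the constant would be hard to guess by experiment. When $n=10^6$, the two terms are about $64$ and $-60$.

Our method comes from Janson, Knuth, Łuczak, and Pittel [7], who followed the complex components of an evolving graph. They replaced graphs by suitably weighted multigraphs, counted the transitions of the process by marking two vertices in a generating function, and controlled the result by expanding in the excess of edges over vertices. We apply the same plan to transitions that are defined by size. The transition rate then reduces to a sum over trees that can be evaluated exactly, and the expansion by excess shows that the critical stage contributes only $O(1)$ changes.

Section 1 sets up the model, and sections 2 and 3 contain two basic estimates. Section 4 gives a formula for the rate at which the lead changes. Section 5 disposes of the critical and supercritical stages, and section 6 computes the mean (Theorem 1). Sections 7 and 8 prove the law of large numbers (Theorem 2). Section 9 lists some problems that remain.

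Throughout, $n$ is large, $c$ denotes a positive constant that may vary from place to place, and $f\asymp g$ means that $f/g$ lies between two positive constants.

**1. The model and its generating functions.** We run the multigraph process of [7] in continuous time. Each ordered pair $\langle u,v\rangle$ of vertices, with $u=v$ allowed, produces edges according to an independent Poisson process of rate $1/2n$. Deleting loops and repeated edges gives the graph process, and does not affect $N_n$. At time $t$ we write
$$\theta=t/n,\qquad \epsilon=1-t,\qquad I=I(t)=t-1-\ln t.$$
Note that $I=\frac12\epsilon^2(1+O(\epsilon))$ when $\epsilon$ is small. The size of a largest component is $M(t)$. The *process on $\nu$ vertices* is the restriction to $\nu$ fixed vertices, with the same rates.

A multigraph $H$ with edge multiplicities $m_{uv}$ has the compensation factor $\kappa(H)=\prod_u2^{-m_{uu}}\prod_{u\le v}1/m_{uv}!$. If $H$ has $m$ edges, the process on $\nu$ vertices equals $H$ at time $t$ with probability $\kappa(H)\theta^me^{-\theta\nu^2/2}$.

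Let $C(w,z)=\sum\kappa(H)w^mz^\nu/\nu!$, summed over connected multigraphs. Sorting by the excess $r=m-\nu$ gives
$$C(w,z)=\sum_{r\ge-1}w^rC_r(wz).$$
Let $T(z)=ze^{T(z)}$ be the tree function. We need the following facts from [7, equations (3.3), (3.4), (7.2), and Lemma 4]:
$$C_{-1}=T-\tfrac12T^2,\qquad C_0=\tfrac12\ln\frac1{1-T},\qquad C_r\le\frac{e_r\,T}{(1-T)^{3r}}\quad(r\ge1).\tag{1.1}$$
The inequality holds coefficient by coefficient, and
$$e_r=\frac{(6r)!}{2^{5r}3^{2r}(3r)!\,(2r)!}=O\bigl(r^{-1/2}(3r/2e)^r\bigr).$$
Expansions of this kind originate with Wright [11].

The total weight of the connected multigraphs on $k$ given vertices is
$$W_k=k!\,[z^k]\,C(\theta,z)=k^{k-2}\theta^{k-1}\Omega_k.$$
This defines $\Omega_k\ge1$, and $1/\Omega_k$ is the probability that a component with $k$ given vertices is a tree. Put
$$\alpha_k=\frac nt\,\frac{k^{k-2}e^{-k}}{k!}\,e^{-Ik},\qquad a_k=\alpha_k\Omega_k,\qquad g(k)=e^{tk^2/2n}\prod_{j=0}^{k-1}\Bigl(1-\frac jn\Bigr).$$
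We have $\alpha_k\asymp(n/t)k^{-5/2}e^{-Ik}$ and $\alpha_{k+1}\le e^{-I}\alpha_k$.

In the process on $n-k$ vertices, the expected number of ordered $p$-tuples of distinct components with sizes $l_1,\dots,l_p$ is
$$\frac{g(k+l)}{g(k)}\,a_{l_1}\cdots a_{l_p},\qquad l=l_1+\cdots+l_p.\tag{1.2}$$
Indeed, both this quantity and the expected number equal $\frac{(n-k)!}{(n-k-l)!}\,e^{-\theta l(n-k)+\theta l^2/2}\prod W_{l_i}/l_i!$. Given that certain vertex sets are components at time $t$, their histories and the history of the other vertices are independent, and the latter is unconditioned.

Expanding $\ln(1-j/n)$ gives three bounds on $g$. If $t\le1$, then
$$\exp\Bigl(-\frac{\epsilon l(k+l)}n-\frac{l(k+l)^2}{n^2}\Bigr)\le\frac{g(k+l)}{g(k)}\le e^{l/2n},\tag{1.3}$$
where the lower bound requires $k+l\le n/2$. If $t\le2$ and $k\le n$, then
$$g(k)=O\Bigl(\exp\Bigl(-\frac{\epsilon k^2}{2n}-\frac{k^3}{6n^2}\Bigr)\Bigr).\tag{1.4}$$

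**2. Components that contain cycles.** The factor $\Omega_k$ measures the effect of cycles. We will need a reasonably good constant in the exponent of its upper bound.

**Lemma 1.** *There is a constant $\delta>0$ such that, if $\theta k\le\delta$ and $\xi=\theta k^{3/2}$, then*
$$\Omega_k=1+O\bigl(\xi e^{0.12\,\xi^2}\bigr).$$
*In particular, $\Omega_k=O(e^{\xi^2/8})$.*

*Proof.* We have $\Omega_k-1=\sum_{r\ge0}\omega_r$, where $\omega_r=\theta^{r+1}k^{2-k}\,k!\,[z^k]\,C_r$. Lagrange inversion gives
$$k!\,[z^k]\,T^{j+1}=(j+1)k^{k-1}\prod_{i=0}^{j}\Bigl(1-\frac ik\Bigr)\le(j+1)k^{k-1}e^{-j^2/2k}.$$
Hence $\omega_0=O(\xi)$, by (1.1).

Suppose that $1\le r\le k/48$, and let $u=\sqrt{3r/k}\le\frac14$. We use the inequalities
$$e^{-j^2/2k}\le e^{ku^2/2-uj},\qquad (j+1)\binom{j+3r-1}j\le3r\binom{j+3r}j,\qquad 1-e^{-u}\ge ue^{-u/2}.$$
Together with (1.1), they yield
$$\omega_r\le\theta^{r+1}e_r\,k\cdot3r\,e^{3r/2}\Bigl(\frac{e^{u/2}}u\Bigr)^{3r+1}=O(\xi)\Bigl(\frac{e^2\xi^2}{12r}\Bigr)^{r/2}.$$
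Since $(eY/r)^r\le e^Y$ for all $Y>0$, the last factor is at most $1.05^{-r/2}\exp(1.05\,e\,\xi^2/24)$. These terms therefore sum to $O(\xi e^{0.12\xi^2})$.

If $r>k/48$, we compare with all multigraphs having $k$ vertices and $k+r$ edges. Their total weight is $(k^2/2)^{k+r}/(k+r)!\le(ek/2)^{k+r}$. Thus
$$\omega_r\le\theta k^2\bigl((e/2)^{49}\theta k\bigr)^r\le\theta k^22^{-r}$$
when $\delta$ is small enough. These terms sum to $O(\xi)$. ∎

**3. Keeping all components small.** Let $F(\nu,x)$ be the probability that the process on $\nu$ vertices has no component larger than $x$ at time $t$. It is nonincreasing in $\nu$ and in $t$.

The next lemma bounds $F$ by its Poisson approximation, with no error term. The proof adapts Janson's argument [6] for lower tails. A *piece* of a component, at an earlier time $s$, is one of the components at time $s$ that it contains.

**Lemma 2.** *Consider the process on $\nu$ vertices. Let $s\le t$ and $y\le\infty$, and let $D$ be the event that no component at time $s$ is larger than $y$. Let $\mu_l$ be the expected number of components of size $l$ at time $t$ that have no piece larger than $y$ at time $s$. Then*
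$$\Pr\bigl(D\text{ and }M(t)\le x\bigr)\le\Pr(D)\,\exp\Bigl(-\sum_{l>x}\mu_l\Bigr).$$

*Proof.* Let $Y$ be the number of vertices in components larger than $x$ at time $t$, and let $\phi_\nu(u)=\mathrm E(1_De^{-uY})$. Deleting vertices preserves $D$ and cannot increase $Y$, so $\phi_{\nu-l}\ge\phi_\nu$. Conditioning on one large component, we find
$$-\phi_\nu'(u)=\sum_{l>x}l\mu_le^{-ul}\phi_{\nu-l}(u)\ge\phi_\nu(u)\sum_{l>x}l\mu_le^{-ul}.$$
Divide by $\phi_\nu(u)$ and integrate from $0$ to $\infty$. ∎

Taking $y=\infty$ and using (1.2), we obtain
$$F(n-k,x)\le\exp\Bigl(-\sum_{l>x}\frac{g(k+l)}{g(k)}\,a_l\Bigr).\tag{3.1}$$

There is also a familiar bound in the other direction. For $t\le1$, the size of the component of a vertex is dominated by the total progeny of a Poisson$(t)$ branching process. That total equals $l$ with probability $l\alpha_l/n$. Hence
$$\sum_{l\ge1}l\alpha_l=n,\qquad\quad 1-F(\nu,x)\le\frac1x\sum_{l>x}l\alpha_l\quad(\nu\le n).\tag{3.2}$$

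**4. The rate at which the lead changes.** Let $R(t)$ be the expected rate of changes at time $t$, so that $\mathrm E\,N_n=\int_0^\infty R(t)\,dt$. A change involves three components: the leader, of size $x$, and two challengers, of sizes $i$ and $j$. We always write $k=i+j+x$.

Marking a vertex in each challenger gives $ij$ ordered pairs, each of which becomes an edge at rate $1/2n$. The other $n-k$ vertices must contain no component larger than $x$. So (1.2) gives $R_-\le R\le R_+$, where
$$R_+(t)=\sum_{i,j\le x<i+j}\frac{ij}{2n}\,g(k)\,a_ia_ja_x\,F(n-k,x),\tag{4.1}$$
$$R_-(t)=\sum_{i,j<x<i+j}\frac{ij}{2n}\,g(k)\,a_ia_ja_x\,F(n-k,x-1).\tag{4.2}$$
Each term of (4.1) bounds the rate of changes with the given sizes. The sum (4.2) counts only situations in which the largest component is unique, so it does not depend on how earlier ties were resolved.

In every term, each of $i$, $j$, $x$ is at most $k/2$. This simple fact makes the sums converge, even above the critical point.

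**Lemma 3.** *(a) For $t\ge\frac12$, the terms of (4.1) with $k>n^{0.7}$ sum to $O\bigl(n^7\exp(-ctn^{0.1})\bigr)$.*

*(b) There is a constant $\epsilon_0>0$ such that, for $|\epsilon|\le\epsilon_0$, the terms with $k\le n^{0.7}$ and a given value of $x$ sum to*
$$O\Bigl(n^2x^{-7/2}\exp\bigl(-cx\epsilon^2-cx^3/n^2\bigr)\,F(n-3x,x)\Bigr).$$

*Proof.* (a) The process on $l$ vertices is connected with probability $e^{-\theta l^2/2}W_l$, and this is at most $(1-e^{-\theta l})^{l-1}$. The reason is standard (see [2]): In a breadth-first search from one vertex, each of the others must be found in one of at most $l$ independent trials. Hence $W_l=O(n)\,(2\sinh\frac{\theta l}2)^l$.

Since $(\sinh u)/u$ increases, for $l\le k/2$ we have
$$2\sinh\frac{\theta l}2\le\frac lk\cdot\frac{2\sinh(\theta k/2)}{\cosh(\theta k/4)}.$$
Consequently $g(k)a_ia_ja_x$ is at most
$$O(n^3)\cdot\binom nk(1-e^{-\theta k})^ke^{-\theta k(n-k)}\cdot\frac{k!}{i!\,j!\,x!}\,\frac{i^ij^jx^x}{k^k}\cdot\Bigl(\cosh\frac{\theta k}4\Bigr)^{-k}.$$
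The second factor is a binomial probability and the third is a multinomial probability. The last is at most $\exp(-ctk^3/n^2)$. There are at most $n^3$ terms, and $ij/2n\le n$.

(b) We have $i^3+j^3+x^3\le k^3/4$. By Lemma 1 and (1.4),
$$g(k)a_ia_ja_x=O\bigl(n^3(ijx)^{-5/2}e^{-kQ}\bigr),\qquad Q=I+\frac{\epsilon y}2+\frac{y^2}6-\frac{t^2y^2}{32},\qquad y=\frac kn.$$
The quadratic form $\frac12\epsilon^2+\frac12\epsilon y+\frac{13}{96}y^2$ is positive definite. So $Q\ge c(\epsilon^2+y^2)$ when $\epsilon_0$ is small enough.

We may assume that $i\ge j$, and then $i>x/2$. Therefore
$$\sum_{i,j}(ij)^{-3/2}=O\Bigl(x^{-3/2}\sum_{i\le x}(x-i+1)^{-1/2}\Bigr)=O(1/x).$$
Finally, $x\le k\le3x$. ∎

We fix $\epsilon_0\le\frac12$ from now on, and put $t_0=1-\epsilon_0$.

**5. The end of the race.** For $t<1$ let
$$\lambda=nI^{3/2}\asymp\epsilon^3n.$$
Given a constant $\lambda_0$, let $t_*<1$ be the time at which $\lambda=\lambda_0$. Thus $1-t_*\asymp n^{-1/3}$.

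**Lemma 4.** *The expected number of changes after time $t_*$ is $O(1)$.*

*Proof.* Changes with $k>n^{0.7}$ contribute $o(1)$, by Lemma 3(a). For the others we divide time at $t_1=1+n^{-0.1}$.

A change after $t_1$ with $k\le n^{0.7}$ requires $M(t_1)\le n^{0.7}$. There are fewer than $n$ changes in all, so it suffices to show that this event has probability $O(1/n)$.

Explore the components at time $t_1$ one after another, processing one vertex per step, for $s=\lfloor n^{0.9}/4\rfloor$ steps. If $M(t_1)\le n^{0.7}$, at most $s+n^{0.7}$ vertices are discovered. Hence at least $s(n-s-n^{0.7})$ pairs are tested, and at most $s+n^{0.7}$ of these tests succeed. But the expected number of successes in that many independent tests exceeds $s(1+\frac12n^{-0.1})$. By Chernoff's bound, the probability is at most $\exp(-cn^{0.7})$.

Now let $t_*\le t\le t_1$. If $x\le n^{2/3}$, apply (3.1) at time $t_*$, keeping only the terms with $x<l\le2x$. Each of them is at least $cnl^{-5/2}$, by (1.3). Hence
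$$F(n-3x,x)=O\bigl(\exp(-cnx^{-3/2})\bigr),$$
and this bound is trivial when $x>n^{2/3}$. Integrating Lemma 3(b) over $t$ now gives
$$O\Bigl(n^2\sum_{x\ge1}x^{-4}\exp\bigl(-cx^3/n^2-cnx^{-3/2}\bigr)\Bigr)=O(1).\qquad∎$$

**6. The subcritical stage.** Almost all changes occur between $t_0$ and $t_*$. In this range we put
$$L=\ln\lambda,\qquad\eta=L^2/\lambda,\qquad K=\lceil BL/I\rceil,\qquad A(x)=\sum_{l>x}\alpha_l.$$
Here $B\ge4$ is a constant, chosen so large that $\exp(-cK\epsilon^2)\le\lambda^{-2}$ for the constant $c$ of Lemma 3(b). We then take $\lambda_0$ sufficiently large; in particular $K\le n^{2/3}$.

Writing $\zeta=Ix$, we have
$$A(x)\asymp\frac{\lambda\,\zeta^{-3/2}e^{-\zeta}}{1+\zeta}\quad(x\ge1),\qquad\quad\alpha_x\asymp IA(x)\quad(\zeta\ge1).\tag{6.1}$$
If $k,l=O(K)$, then Lemma 1 and (1.3) show that
$$a_l=\alpha_l\bigl(1+O(\eta)\bigr),\qquad g(k+l)/g(k)=1+O(\eta).\tag{6.2}$$

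The largest component now obeys a double exponential law. This is well known (see [4, 9]), but we need explicit errors.

**Lemma 5.** *Let $0\le k\le3K$ and $1\le x\le K$. Then*
$$F(n-k,x)\le\exp\bigl(-(1-O(\eta))A(x)\bigr).$$
*If $A(x)\le L/4$, we also have $F(n-k,x)\ge e^{-A(x)}-O(\lambda^{-1/2})$.*

*Proof.* We have $A(2K)\le e^{-IK}A(x)\le\lambda^{-4}A(x)$. The upper bound follows from (3.1) and (6.2), if we keep the terms with $l\le2K$.

For the lower bound, let $X$ count the components with sizes in $(x,2K]$, and let
$$\tilde A=\sum_{x<l\le2K}a_l=A(x)\bigl(1+O(\eta)\bigr).$$
By (1.2) and (1.3), the $p$th factorial moment of $X$ is $\tilde A^p(1+O(p^3\eta))$, uniformly in $p$. (If the total size exceeds $n/2$, then $p^3\eta$ is large and the lower estimate is trivial.) Inclusion and exclusion gives
$$\Pr(X=0)=e^{-\tilde A}+O\bigl(\eta(1+\tilde A)^3e^{\tilde A}\bigr)=e^{-A(x)}+O(\lambda^{-1/2}).$$
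By (3.2), a component larger than $2K$ exists with probability $O(1/\lambda)$. ∎

The sum over the two challengers can be done in closed form. Let
$$w_{ij}=\frac{ij}{2n}\,\alpha_i\alpha_j,\qquad S(x)=\sum_{i,j\le x<i+j}w_{ij}.$$
The identity $\frac12T^2=T-C_{-1}$ says that a tree with a marked edge is an unordered pair of rooted trees. In our notation it reads
$$\sum_{i+j=m}w_{ij}=\frac{(m-1)\alpha_m}t.$$
Sum this over $m>x$, and subtract the pairs with $i>x$ or $j>x$. Since $\sum j\alpha_j=n$, the result is
$$S(x)=\sum_{m>x}\frac{\epsilon m-1}t\,\alpha_m+\frac1{2n}\Bigl(\sum_{m>x}m\alpha_m\Bigr)^2.\tag{6.3}$$
The first sum is the derivative of $A(x)$ with respect to $t$.

Call $x$ *central* if $L/2I\le x\le K$. For such $x$ we have $A(x)=O(\lambda^{1/2})$ and $\sum_{m>x}m\alpha_m=A(x)(x+O(1/I))$. Therefore
$$S(x)=\epsilon xA(x)\bigl(1+O(1/L+\epsilon)\bigr).\tag{6.4}$$
The terms with $i=x$ or $j=x$ contribute at most $x\alpha_x=O(\epsilon^2xA(x))$. So (6.4) remains true when the sum is restricted to $i,j<x$.

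**Lemma 6.** *Uniformly for $t_0\le t\le t_*$,*
$$R(t)=\frac\epsilon I\Bigl(L-\frac52\ln L\Bigr)\bigl(1+O(1/L+\epsilon)\bigr).\tag{6.5}$$

*Proof.* The main term has order $L/\epsilon$, so we may discard anything that is $O(1/\epsilon)$. This includes the terms covered by Lemma 3(a). Note also that $n^2I^{5/2}\asymp\lambda^2/\epsilon$.

By Lemma 3(b), the terms with $x>K$ sum to $O(n^2K^{-5/2}\lambda^{-2})=O(1/\epsilon)$.

If $\zeta<L/2$, then $A(x)\ge c\lambda^{1/3}\zeta^{-3/2}$ by (6.1). Hence Lemma 5 gives
$$F(n-3x,x)=O\bigl(A(x)^{-9}\bigr)=O(\lambda^{-3}\zeta^{27/2}).$$
By Lemma 3(b), these terms sum to $O(n^2I^{5/2}\lambda^{-3}L^{11})=O(1/\epsilon)$.

It remains to treat central $x$. By (6.2), (6.4), and Lemma 5, their contribution to $R_+$ is at most
$$\bigl(1+O(1/L+\epsilon)\bigr)\,\epsilon\sum_xx\,\alpha_xA(x)\,e^{-(1-O(\eta))A(x)}.\tag{6.6}$$
Put $u=A(x)$. Equation (6.1) shows that
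$$Ix=L-\tfrac52\ln L+O(1+|\ln u|).\tag{6.7}$$
Also $\alpha_x=A(x-1)-A(x)$, and successive values of $u$ have ratio $1+O(I)$. These values cover the range $1/\lambda\le u\le L/4$. Thus (6.6) is a Riemann sum. Since $\int_0^\infty ue^{-u}\,du=1$ and $\int_0^\infty u|\ln u|e^{-u/2}\,du<\infty$, it equals the right side of (6.5).

For $R_-$ we keep the $x\le K$ with $A(x-1)\le L/4$, all of which are central, and use the lower bound in Lemma 5. The same Riemann sum appears. The omitted range and the error term $O(\lambda^{-1/2})$ cause a relative error $O(1/L)$. ∎

**Theorem 1.** *The expected number of changes of leader in an evolving graph or multigraph on $n$ vertices is*
$$\tfrac13\ln^2n-\tfrac53\ln n\ln\ln n+O(\ln n).$$

*Proof.* Every change increases the size of the leader. So there are at most $M(t_0)$ changes before time $t_0$, and $\mathrm E\,M(t_0)=O(\ln n)$ by (3.2). Lemma 4 takes care of the changes after $t_*$.

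In between, $dL/dt=-3\epsilon/(2tI)$, and Lemma 6 becomes
$$R(t)\,dt=\Bigl(\tfrac23L-\tfrac53\ln L+O(1+\epsilon L)\Bigr)\,|dL|.\tag{6.8}$$
The variable $L$ runs from $\ln n+O(1)$ down to $\ln\lambda_0$. Since $\epsilon\asymp(e^L/n)^{1/3}$, the error term integrates to $O(\ln n)$. The other two terms give the stated formula. ∎

**7. Leaders have short memories.** To prove concentration, we will show that changes at well-separated times involve disjoint sets of vertices. The tool is the observation that a tree component, watched backward in time, is a uniform random tree whose edges are being deleted at random (see Pitman [10]).

Let $h=\ln\ln n$, and let $J$ be the interval of times $t<1$ for which
$$\epsilon\le1/\ln n\qquad\text{and}\qquad L\ge\sqrt{\ln n}.$$
By (6.8), $\int_JR(t)\,dt\sim\frac13\ln^2n$. Call a quantity *negligible* if it tends to zero faster than every power of $1/\ln n$. On $J$, both $1/\lambda$ and $\eta$ are negligible.

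Primes will denote quantities evaluated at a second time $t'$. For $t,t'\in J$, we say that $t$ is *long before* $t'$ if $\epsilon\ge\epsilon'\ln n$. Put
$$y(t)=(L-3h)/I.$$
A component at time $t'$ is *fresh* if, at every time $t\in J$ long before $t'$, all of its pieces are smaller than $y(t)$.

**Lemma 7.** *Let $t'\in J$ and $1/(hI')\le l\le2K'$. Given that a certain set of $l$ vertices is a component at time $t'$, the probability that it is not fresh is negligible, uniformly in $t'$ and $l$.*

*Proof.* By (6.2), the component is a tree except with negligible probability. In that case it is a uniform labeled tree, and its edges arrived at independent times that are uniform on $[0,t']$. At time $s\in J$, $s<t'$, each edge is present with probability $\rho=s/t'$.

There are $\binom lmm^{m-2}$ possible pieces of size $m$. Consider the trees that contain one of them, and give weight $1-\rho$ to each edge that leaves it. By the weighted form of Cayley's formula, these trees have total weight $m(1-\rho)(l-\rho m)^{l-m-1}$. Therefore the expected number of pieces of size $m$ is
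$$\binom lm\frac{m^{m-1}\rho^{m-1}(1-\rho)(l-\rho m)^{l-m-1}}{l^{\,l-2}}=\frac{(1-\rho)\,l^2}{\rho m(l-\rho m)}\;b\Bigl(l,\frac{\rho m}l,m\Bigr),$$
where $b(l,q,m)=\binom lmq^m(1-q)^{l-m}$. Moreover,
$$b(l,\rho m/l,m)\le b(l,m/l,m)\,e^{-mI(\rho)}.$$
So the expected number is $O\bigl((1-\rho)\,l\,m^{-3/2}e^{-mI(\rho)}\bigr)$ when $m\le l/2$, and it is $O(e^{-mI(\rho)})$ when $m>l/2$. A piece of size at least $y$ thus exists with probability
$$O\Bigl(\frac{(1-\rho)\,l\,y^{-3/2}e^{-yI(\rho)}+e^{-lI(\rho)/2}}{I(\rho)}\Bigr).\tag{7.1}$$

Cover the times long before $t'$ by $O(\ln^2n)$ intervals, on each of which $\epsilon$ varies by a factor of at most $1+1/\ln n$. Pieces grow with time. So on each interval it suffices to apply (7.1) at the right endpoint $s$, with the least value $y=y(t)$ taken on the interval.

We have $1-\rho=\epsilon(1+O(1/\ln n))$, hence $I(\rho)=I\,(1+O(1/\ln n))$. It follows that $e^{-yI(\rho)}=O(\lambda^{-1}\ln^3n)$. Since $y\ge1/I$, the first part of (7.1) is
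$$O\Bigl(\frac{lI\ln^3n}\lambda\Bigr)=O\Bigl(\frac{l\ln^3n}{\epsilon n}\Bigr)=O\Bigl(\frac{\ln^4n}{\lambda'}\Bigr).$$
In the second part, $lI(\rho)\ge c(\ln^2n)/h$ and $1/I(\rho)=O(n)$. Both parts are negligible. ∎

**8. A law of large numbers.** We are now ready to show that the mean describes a typical race.

**Theorem 2.** *The ratio $N_n/\ln^2n$ converges to $\frac13$ in mean and in probability. For fixed $0<\beta\le\frac13$, the number of changes caused by the first $\frac12n(1-n^{-\beta})$ edges, divided by $\ln^2n$, converges in probability to $2\beta-3\beta^2$.*

*Proof.* Call a change at time $t\in J$ *regular* if the following conditions hold just before it occurs.

1. The leader is the unique largest component, and its size satisfies $1/h\le A(x)\le h$.
2. The challengers satisfy $i+j-x\ge1/(hI)$.
3. The leader and both challengers are fresh.

Condition 1 implies that $x$ is central, and then (6.7) gives $x\ge y(t)$. Condition 2 implies that $i,j\ge1/(hI)$. Let $Z$ be the number of regular changes.

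*The mean of $Z$.* For $1\le v\le x$, the terms of $S(x)$ with $i+j=x+v$ have $\min(i,j)\ge v$ and $\max(i,j)\ge x/2$. They sum to $O(x\alpha_xv^{-1/2})$. Thus condition 2 removes at most
$$O\bigl(x\alpha_x(hI)^{-1/2}\bigr)=O\bigl(h^{-1/2}S(x)\bigr)$$
from $S(x)$. Condition 3 costs a factor $1-o(1)$, by Lemma 7. Condition 1 restricts the Riemann sum in the proof of Lemma 6 to the range $1/h\le u\le h$. Hence regular changes occur at rate $(1-o(1))R(t)$, uniformly on $J$, and
$$\mathrm E\,Z\sim\int_JR(t)\,dt\sim\tfrac13\ln^2n.\tag{8.1}$$

*Close pairs.* Consider a period in which $L$ decreases by at most 1, so that $I$ varies by a bounded factor. Each regular change in this period starts from a leader of size $O((\ln n)/I)$, and it increases $M$ by at least $1/(hI)$. So the period contains $O(h\ln n)$ regular changes.

If $t\le t'$ and $t$ is not long before $t'$, then $L-L'=O(h)$. Consequently there are $O(h^2\ln n)\,Z$ pairs of regular changes in which neither is long before the other.

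*Distant pairs.* Let $t$ be long before $t'$. By Mecke's formula [8, Chapter 4], the joint intensity of regular changes at $t$ and $t'$ is obtained as follows: Insert an edge at each of the two times, take the probability that both cause regular changes, sum over the two ordered pairs of endpoints, and multiply by $(2n)^{-2}$.

Let $U$ be the union of the three components involved at time $t$, and let $U'$ be the corresponding union at time $t'$. Immediately after time $t$, the set $U$ consists of two components, each of size at least $y(t)$. The three components in $U'$ are fresh, so they contain neither of these. Hence $U$ and $U'$ are disjoint.

If we fix the six vertex sets, the following three events must therefore occur in the process without the inserted edges.

- The three sets in $U'$ are components at time $t'$.
- In the process outside $U'$, the three sets in $U$ are components at time $t$.
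- In the process outside $U\cup U'$, we have $M(t)\le x$ and $M(t')\le x'$.

These events depend on disjoint sets of vertex pairs, so they are independent. By (1.2), (1.3), and (6.2), the first two contribute at most
$$(1+o(1))\,\alpha_i\alpha_j\alpha_x\,\alpha'_{i'}\alpha'_{j'}\alpha'_{x'}$$
when we sum over all sets of the given sizes.

To bound the third event, apply Lemma 2 at time $t'$ with $s=t$ and $y=x$, and then apply (3.1) at time $t$. There are $n-O(K')$ vertices available.

At time $t'$ we count only fresh components with sizes in $(x',2K']$. They have no piece larger than $x$ at time $t$. By (6.2) and Lemma 7, their expected number is $A'(x')$, up to a negligible relative error.

At time $t$ we count components with sizes in $(x,2K]$. The exponent in the lower bound of (1.3) is
$$O\Bigl(\frac{\epsilon KK'}n+\frac{K'^3}{n^2}\Bigr)=O\Bigl(\frac{\ln^3n}{\lambda'}\Bigr).$$
So their expected number is $A(x)$, again up to a negligible relative error.

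Since $A(x)$ and $A'(x')$ are at most $h$, the third event has probability at most $(1+o(1))e^{-A(x)-A'(x')}$. The joint intensity is therefore at most
$$(1+o(1))\sum_x\alpha_xS(x)e^{-A(x)}\sum_{x'}\alpha'_{x'}S'(x')e^{-A'(x')},$$
where $x$ and $x'$ are central. By the evaluation of (6.6), this is $(1+o(1))R(t)R(t')$.

*Conclusion.* We have shown that
$$\mathrm E\,Z^2\le(1+o(1))\Bigl(\int_JR(t)\,dt\Bigr)^2+O(h^2\ln n)\,\mathrm E\,Z.$$
Together with (8.1), this implies that $Z/\ln^2n\to\frac13$ in mean square. Furthermore $N_n\ge Z$, and $\mathrm E(N_n-Z)=o(\ln^2n)$ by Theorem 1. The first assertion follows.

The same argument applies if we stop at time $1-bn^{-\beta}$, for any fixed $b>0$. At that time $L=(1-3\beta)\ln n+O(1)$. So (6.8) gives the limit
$$\tfrac13\bigl(1-(1-3\beta)^2\bigr)=2\beta-3\beta^2.$$
At any given time $t\le1$, the number of edges is within $n^{0.6}$ of $\frac12nt$ with probability $1-o(1)$, whether or not loops and repetitions are counted. Hence edge number $\lfloor\frac12n(1-n^{-\beta})\rfloor$ arrives between the times that correspond to $b=2$ and $b=\frac12$, with probability $1-o(1)$. This proves the second assertion. ∎

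**9. Open problems.** Our second-moment argument makes no attempt to find the true size of the fluctuations. It is natural to guess that $N_n$ is asymptotically normal, with variance of order $\ln^2n$. If so, the error term $O(\ln n)$ in Theorem 1 has the same order as the standard deviation, and its coefficient would be worth knowing.

What is the probability that the component of the very first edge leads from start to finish? Ben-Naim and Krapivsky [3] predicted that it decays exponentially in the mean number of changes. A heuristic large-deviation calculation suggests the value $\exp(-(\frac1{12}+o(1))\ln^2n)$, but this is not proved here.

Finally, a component that loses the lead may regain it later. How many of the changes are comebacks of this kind? The answer should require a version of (4.1) that follows two rivals through their history, as [7] does for complex components.

## Bibliography

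[1] L. Addario-Berry, S. Bhamidi, and S. Sen, "A probabilistic approach to the leader problem in random graphs," *Random Structures and Algorithms* **58** (2021), 34–67.

[2] N. Alon and J. H. Spencer, *The Probabilistic Method*, fourth edition (Wiley, 2016), Chapter 11.

[3] E. Ben-Naim and P. L. Krapivsky, "Leadership statistics in random structures," *Europhysics Letters* **65** (2004), 151–157.

[4] B. Bollobás, "The evolution of random graphs," *Transactions of the American Mathematical Society* **286** (1984), 257–274.

[5] P. Erdős and A. Rényi, "On the evolution of random graphs," *A Magyar Tudományos Akadémia Matematikai Kutató Intézetének Közleményei* **5** (1960), 17–61.

[6] S. Janson, "Poisson approximation for large deviations," *Random Structures and Algorithms* **1** (1990), 221–229.

[7] S. Janson, D. E. Knuth, T. Łuczak, and B. Pittel, "The birth of the giant component," *Random Structures and Algorithms* **4** (1993), 233–358.

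[8] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).

[9] T. Łuczak, "Component behavior near the critical point of the random graph process," *Random Structures and Algorithms* **1** (1990), 287–310.

[10] J. Pitman, "Coalescent random forests," *Journal of Combinatorial Theory, Series A* **85** (1999), 165–193.

[11] E. M. Wright, "The number of connected sparsely edged graphs," *Journal of Graph Theory* **1** (1977), 317–330.
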